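\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\ind{\mathbf{1}}

\begin{document}

\title{Fluctuations of the folding energy of random RNA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the fluctuations of the folding free energy of an RNA sequence with $n$ independent bases. The model allows forbidden pairs, a minimal hairpin length, stacking energies and logarithmic loop penalties, at zero or positive temperature. We prove that the mean is always within $O(\sqrt n)$ of its linear approximation. If typical sequences are asymptotically less stable than the best ones, then the variance is of order $n$, and both tails obey Gaussian upper and lower bounds up to deviations of linear size. We verify this condition for the Nussinov--Jacobson and Bundschuh--Hwa models at all temperatures, and for models with stacking at zero temperature. The results also apply to the conjugation-invariant word norm of a random word in a free group.

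\vspace{0.3cm}
\noindent\emph{Keywords:} RNA secondary structure, non-crossing matchings, variance, rate of convergence.

\vspace{0.2cm}
\noindent AMS 2020 Subject Classification: 60C05, 60K35, 92D20.
\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

An RNA molecule folds by forming a non-crossing matching between complementary bases, called its secondary structure. A standard way to look for functional RNA is to compare the folding energy of a given sequence with that of a random sequence, in units of the standard deviation of the latter; see~\cite{CFKK}. It is therefore natural to ask how large this standard deviation is, and how fast the tails decay on that scale.

Rigorous work has mostly concerned the first order. Xiong--Waterman~\cite{XW} showed that the minimum free energy of a random sequence grows linearly, and left its distribution open. The limiting energy per base was studied further in~\cite{CFKK,CKKS}. For the maximal number of Watson--Crick pairs, Gadgil--Krishnapur~\cite{GK} proved that a positive fraction of the bases remain unpaired, and that the fluctuations are \emph{at most} of order $\sqrt n$. In physics, random RNA is a model of a glass, studied by Bundschuh--Hwa~\cite{BH} and Krzakala--M\'ezard--M\"uller~\cite{KMM} among others. For the four-letter models we know of no earlier lower bound on the variance, and of no rate of convergence for the mean.

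An upper bound of order $n$ on the variance need not be sharp. For last-passage percolation, which is given by a similar recursion, the variance in the solvable cases is of order $n^{2/3}$. In this paper we show that for RNA folding the order is $n$.

\subsection{Model and results}

Fix a finite alphabet $\cA$, a set $\cP\subseteq\cA^2$ of admissible pairs and an integer $\theta\ge0$. A {\bf structure} on a word $w=w_1\cdots w_n$ is a set $S$ of pairs $(i,j)$ with $j-i>\theta$ and $(w_i,w_j)\in\cP$, such that each position lies in at most one pair and no two pairs $(i,j),(k,l)$ satisfy $i<k<j<l$.

Assign each pair and each unpaired position to the innermost pair that strictly surrounds it. A pair, together with everything assigned to it, forms a {\bf closed loop} $L$. The pairs assigned to it are the {\bf branches} of $L$, and the number $|L|$ of unpaired positions assigned to it is the {\bf size} of $L$. Whatever is surrounded by no pair forms the exterior loop. A closed loop is {\bf simple} if it has at most one branch, and it is a {\bf stack} if it has one branch and size zero. The score, or negative energy, of $S$ is
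\begin{equation}\label{eq:H}
\begin{split}
H(w,S)={}&\sum_{(i,j)\in S}\varphi(w_{i-1},w_i,w_{i+1},w_{j-1},w_j,w_{j+1})\\
&+\sum_{L\text{ closed}}\psi(L)-\gamma\sum_{L\text{ simple}}\log(1+|L|).
\end{split}
\end{equation}
Here $w_0=w_{n+1}$ is a blank symbol, $\varphi$ is any real function and $\gamma\ge0$. Further, $\psi$ is any bounded function of the content of the loop, that is, of the letters of its closing pair and the ordered list of its unpaired letters and the letter pairs of its branches.

The Nussinov--Jacobson model~\cite{NJ} is the case where $\varphi$ depends only on $(w_i,w_j)$ and $\psi=\gamma=0$. The nearest-neighbour thermodynamic model~\cite{MSZT} also has the form~\eqref{eq:H}, in the variant where unpaired bases in multiloops carry no penalty, interior loops may have any size, and dangling ends are counted whether or not the neighbouring base is paired.

At inverse temperature $\beta\in(0,\infty]$ we define the {\bf free energy}, with reversed sign, as
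\begin{equation}
F(w)=\frac1\beta\log\sum_Se^{\beta H(w,S)}\quad(\beta<\infty),\qquad F(w)=\max_SH(w,S)\quad(\beta=\infty).
\end{equation}
Let $(X_i)_{i\in\mathbb Z}$ be independent letters with a common law $\mu$ of full support on $\cA$. Put $F_n=F(X_1\cdots X_n)$ and $a_n=\E[F_n]$. As we recall in Section~\ref{sec:ins}, the limits
\begin{equation}
f=\lim_{n\to\infty}\frac{a_n}n,\qquad f^*=\lim_{n\to\infty}\frac1n\max_{|w|=n}F(w)
\end{equation}
exist. For the lower bounds on fluctuations we assume that typical words fold less well than the best ones, that is,
\begin{equation}\label{eq:ND}
f<f^*.
\end{equation}
Since $f^*$ does not depend on $\mu$, this can fail only if $\mu$ maximizes $f$ among all letter distributions. In the appendix we verify~\eqref{eq:ND} for several classes of models. They include, for every $\mu$, the Nussinov--Jacobson model with the usual pairing rules, positive symmetric pair scores and $\theta\ge1$, at every $\beta\in(0,\infty]$. They also include models with stacking bonuses and loop penalties at zero and low temperature.

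For $t\in[0,1]$, let $F_n(t)$ denote the free energy after each letter has been resampled independently with probability $t$. Throughout, $c$ and $C$ are positive constants that depend only on the model, $\beta$ and $\mu$, and may change from line to line.

\begin{theorem}[Order of the fluctuations]\label{thm:main}
Consider a model of the form~\eqref{eq:H}, with $\beta\in(0,\infty]$.
\begin{itemize}
\item[(i)] {\bf Mean:} For all $n\ge1$,
\[
fn-C\sqrt n\le\E[F_n]\le fn+C.
\]
\end{itemize}
If~\eqref{eq:ND} holds, then the following are true for all sufficiently large $n$.
\begin{itemize}
\item[(ii)] {\bf Variance:} $cn\le\Var(F_n)\le Cn$.
\item[(iii)] {\bf Tails:} For $0\le x\le c\sqrt n$ and either choice of sign,
\[
c\,e^{-Cx^2}\le\P\big(\pm(F_n-\E[F_n])\ge x\sqrt n\big)\le e^{-cx^2}.
\]
\item[(iv)] {\bf Stability:} $(1-t)^C\le\mathrm{Corr}(F_n,F_n(t))\le1-t$ for all $t\in[0,1]$.
\end{itemize}
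\end{theorem}

Condition~\eqref{eq:ND} is necessary for~(iii), since if $f=f^*$ then $F_n\le\E[F_n]+C\sqrt n$ surely. The order $\sqrt n$ in~(i) cannot be improved in this generality. Indeed, take uniform letters from $\{A,U,C\}$, let $\theta=0$, and let $F$ be the maximal number of pairs between $A$ and $U$. Then
\begin{equation}\label{eq:ex}
F_n=\min(\#A,\#U),\qquad f=\tfrac13,\qquad f^*=\tfrac12,\qquad fn-a_n\sim\sqrt{n/(3\pi)}.
\end{equation}

Next let $\cA$ consist of $k\ge2$ free generators and their inverses, let $\mu$ be uniform and $\theta=0$, and let $F$ be the maximal number of pairs of inverse letters. Then $\|w\|=|w|-2F(w)$ is the word length of $w$ with respect to all conjugates of the generators~\cite[Section~2]{GK}. By~\cite[Theorem~1]{GK}, $\E\|X_1\cdots X_n\|/n$ tends to a limit $\lambda_k>0$. Since $f^*=1/2$, this is condition~\eqref{eq:ND}, and we obtain
\[
\E\|X_1\cdots X_n\|=\lambda_kn+O(\sqrt n),\qquad\Var\big(\|X_1\cdots X_n\|\big)=\Theta(n).
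\]
The concentration bound of~\cite{GK} is thus of the right order. The case $k=2$ is the ground state of the sequence disorder model of~\cite{BH}, whose positive temperatures are covered by Proposition~\ref{prop:ND}(b).

Example~\eqref{eq:ex} shows that $F_n$ need not be asymptotically normal. Our second result says that it always lies essentially below a martingale, and identifies the obstruction to a central limit theorem centred at $fn$.

\begin{theorem}[A Gaussian envelope]\label{thm:env}
For every model and every $\beta\in(0,\infty]$ there is a stationary ergodic sequence of martingale differences $\xi_j=\xi(X_j,X_{j-1},\dots)$, with $\sigma^2=\E[\xi_0^2]<\infty$, such that
\begin{equation}\label{eq:env}
\E\big[(F_n-fn-\xi_1-\dots-\xi_n)_+\big]=o(\sqrt n).
\end{equation}
If~\eqref{eq:ND} holds then $\sigma>0$. Moreover, the following statements are equivalent, and imply that $\Var(F_n)/n\to\sigma^2$:
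\begin{itemize}
\item[(a)] $a_{2n}-2a_n=o(\sqrt n)$;
\item[(b)] $fn-a_n=o(\sqrt n)$;
\item[(c)] $(F_n-fn)/\sqrt n$ converges in distribution to $N(0,\sigma^2)$.
\end{itemize}
\end{theorem}

\subsection{Discussion}

Our lower bounds use the method of random modifications, developed for sequence alignment by Bonetto--Matzinger~\cite{BM}, Houdr\'e--Matzinger~\cite{HM} and Lember--Matzinger~\cite{LM}. One finds a local change with a biased effect on the optimum, and uses that about $\sqrt n$ such changes hardly alter the law of the input. In our case the change is the insertion of a word that folds unusually well on its own. Insertions alter the length, so the argument requires that means at different lengths be compared with an error $O(\sqrt n)$. This is the role of part~(i).

The use of concentration to bound the rate of convergence of a superadditive mean goes back to Alexander~\cite{A} and Rhee~\cite{R}, who obtained an error $O(\sqrt{n\log n})$ for longest common subsequences. The logarithm comes from a union bound over the places where an optimal solution may be cut. We remove it by moving the cuts to a grid with a bounded number of points. The cost of doing so is controlled by the same error at a much smaller scale, which gives a contraction. A second difficulty is that $F$ need not have bounded differences: at positive temperature, putting one $U$ into the word $A^n$ raises $F$ by order $\log n$. We show instead that in every word the effect of a typical letter has an exponential moment.

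The quantity $a_{2n}-2a_n$ is essentially the mean pinching free energy of~\cite{BH}. Simulations suggest that it grows like a logarithm~\cite{BH}, or that the energy of large excitations grows like a small power of $n$~\cite{KMM}. Either behaviour would support condition~(a).

\begin{conjecture}
For four uniform letters with Watson--Crick pairing, the statements (a)--(c) hold at every temperature.
\end{conjecture}

We do not prove this, since Theorem~\ref{thm:main} gives $O(\sqrt n)$ where $o(\sqrt n)$ is needed. Nor have we checked~\eqref{eq:ND} for the experimentally measured parameter tables of~\cite{MSZT}.\medskip

\noindent{\bf Outline of the paper.} Section~\ref{sec:ins} contains two deterministic inequalities for $F$. Concentration is proved in Section~\ref{sec:letter}, and a recursion for the mean in Section~\ref{sec:mean}. The two theorems are deduced in Section~\ref{sec:proofs}.

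\section{The insertion and splitting inequalities}\label{sec:ins}

A word of length $n$ has at most $3^n$ structures, each with $|H|\le Cn$, and the empty structure has score zero. Hence $0\le F(w)\le C|w|$.

\begin{lemma}[Insertion]\label{lem:ins}
There is a constant $K>0$ such that, for all words $x,y,z$,
\[
F(xy)\ge F(x)+F(y)-K,\qquad F(xyz)\ge F(xz)+F(y)-K\log(2+|y|).
\]
\end{lemma}

\begin{proof}
A structure on $xz$ and a structure on $y$ together form a structure on $xyz$, and this map is injective. We compare the new score with the sum of the two old ones. The term $\varphi$ changes for at most four pairs, namely those with an end next to a junction. The only closed loop that can change is the one into which $y$ is inserted. It loses no branches and its size grows by at most $|y|$. Its $\psi$-term therefore changes by a bounded amount, and its logarithmic penalty grows by at most $\gamma\log(1+|y|)$. If $z$ is empty, then $y$ is inserted into the exterior loop and no closed loop changes.
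\end{proof}

It follows that the sequences $a_n-K$ and $\max_{|w|=n}F(w)-K$ are superadditive. By Fekete's lemma the limits $f$ and $f^*$ exist, and
\begin{equation}\label{eq:fekete}
a_n\le fn+K,\qquad F(w)\le f^*|w|+K.
\end{equation}
The inequality in the opposite direction rests on the usual balanced separator for trees.

\begin{lemma}[Splitting]\label{lem:split}
Every word $w$ of length $n\ge6$ can be written as $w=xyz$, with $n/3\le|y|\le2n/3$, so that
\[
F(w)\le F(xz)+F(y)+C\log n.
\]
\end{lemma}

\begin{proof}
Given a structure $S$, call an interval self-contained if no pair has exactly one end in it. Let $I$ be a shortest self-contained interval of length at least $n/3$. If the ends of $I$ are paired with each other, then its interior is self-contained, so $|I|<n/3+2$. Otherwise $I$ is the union of two shorter self-contained intervals. In both cases $|I|\le2n/3$.

Write $w=xyz$, where $y$ occupies $I$. Then $S$ restricts to a structure on $y$. It also restricts to a structure on $xz$, once we delete the pairs that have become too short. There are at most $\theta$ such pairs, and their ends lie within distance $\theta$ of $I$. Hence $I$ and the two new structures determine $S$ up to a bounded number of choices. Only a bounded number of terms in~\eqref{eq:H} have changed, each by $O(\log n)$. This proves the claim for $\beta=\infty$. For $\beta<\infty$ we sum over $S$ and use that there are at most $n^2$ intervals.
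\end{proof}

\section{Bounding the effect of a letter}\label{sec:letter}

For a word $w$ of length $n$ and $1\le i\le n$, let
\[
d_i(w)=F(w)-\min_{b\in\cA}F(w_1\cdots w_{i-1}\,b\,w_{i+1}\cdots w_n)\ge0.
\]

\begin{lemma}[Influence bound]\label{lem:inf}
There is $\kappa>0$ such that $\sum_{i=1}^ne^{\kappa d_i(w)}\le Cn$ for all words $w$ of length $n$.
\end{lemma}

\begin{proof}
Let $F^i(w)$ be defined as $F(w)$, but using only structures in which $i$ is unpaired. For such a structure, changing $w_i$ affects at most two $\varphi$-terms and one $\psi$-term. Hence $d_i(w)\le F(w)-F^i(w)+C$, and it suffices to prove the bound with $F-F^i$ in place of $d_i$.

Let $S^i$ be obtained from $S$ by removing the pair containing $i$, if there is one. Let $\ell_i$ be the size of the loop of $S^i$ containing $i$ if this loop is simple, and let $\ell_i=0$ otherwise. Thus $\ell_i$ is a function of $S^i$. Since $\gamma\ge0$,
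\begin{equation}\label{eq:unpair}
H(w,S)-H(w,S^i)\le C+\gamma\log(1+\ell_i).
\end{equation}
Removing a pair merges the loop that it closes with the loop of which it is a branch. If the result is simple, then the second of these loops has at most two branches. So each loop of $S$ takes part in at most three such mergers, and
\begin{equation}\label{eq:ell}
\sum_{i=1}^n\ell_i\,\ind_{\{i\text{ paired}\}}\le6n.
\end{equation}
For $\beta=\infty$, we apply~\eqref{eq:unpair} and~\eqref{eq:ell} to an optimal structure and take $\kappa=1/(1+\gamma)$.

Now let $\beta<\infty$. Write $\langle\,\cdot\,\rangle$ for expectation when $S$ is drawn with probability proportional to $e^{\beta H(w,S)}$, and let $\pi_i$ be the conditional probability given $S^i$ that $i$ is unpaired. Put $\tau=1/(1+\beta\gamma)$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
e^{\beta\tau(F-F^i)}=\langle\pi_i\rangle^{-\tau}\le\langle\pi_i^{-\tau}\rangle.
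\end{equation}
Let $m_i$ be the size of the loop of $S$ closed by the pair containing $i$, with $m_i=0$ if $i$ is unpaired. Then $\sum_im_i\le2n$. We claim that
\begin{equation}\label{eq:pi}
\pi_i^{-\tau}\le C\,\big\langle1+m_i+\ell_i\ind_{\{i\text{ paired}\}}\,\big|\,S^i\big\rangle.
\end{equation}

Given $S^i$, any partner of $i$ is an unpaired position in the loop of $S^i$ containing $i$. Suppose first that this loop is simple. There are then at most $\ell_i$ possible partners, so~\eqref{eq:unpair} gives $1/\pi_i\le C(1+\ell_i)^{1+\beta\gamma}$. Hence $\pi_i^{-\tau}\le C(1+\ell_i)$. This proves~\eqref{eq:pi} when $\pi_i\le1/2$, and the case $\pi_i>1/2$ is trivial.

If the loop is not simple, then by~\eqref{eq:unpair} each partner has conditional probability at most $C\pi_i$. Each value of $m_i$ arises from at most two partners, one on either side of $i$. So, for every integer $k\ge1$, the event $\{m_i<k\}$ has conditional probability at most $Ck\pi_i$. It follows that $1+\langle m_i\,|\,S^i\rangle\ge c/\pi_i\ge c\pi_i^{-\tau}$, and~\eqref{eq:pi} holds again.

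Summing~\eqref{eq:jensen} over $i$, and using~\eqref{eq:pi} and~\eqref{eq:ell}, we obtain the lemma with $\kappa=\beta\tau$.
\end{proof}

In particular, for all words of length $n$,
\begin{equation}\label{eq:dsum}
\sum_{i=1}^nd_i(w)^2\le Cn,\qquad\max_id_i(w)\le C\log(2+n).
\end{equation}
Let $F_n^{(i)}$ denote the free energy after $X_i$ alone has been resampled, and abbreviate $d_i=d_i(X_1\cdots X_n)$. The pair $(F_n,F_n^{(i)})$ is exchangeable and $F_n-F_n^{(i)}\le d_i$, so
\begin{equation}\label{eq:onesite}
\tfrac12\E\big[(F_n-F_n^{(i)})^2\big]\le\E[d_i^2].
\end{equation}

\begin{lemma}[Concentration]\label{lem:conc}
For all $n\ge1$ and $\lambda\in\mathbb R$ we have $\E[e^{\lambda(F_n-a_n)}]\le e^{C\lambda^2n}$.
\end{lemma}

\begin{proof}
We use the entropy method. For a positive function $Y$ of independent variables, $\mathrm{Ent}(Y)=\E[Y\log Y]-\E[Y]\log\E[Y]$ is at most the sum over $i$ of the expected entropy of $Y$ as a function of the $i$th variable alone~\cite[Theorem~4.10]{BLM}. By Jensen's inequality, $\mathrm{Ent}(Y)\le\Cov(\log Y,Y)$. Together with exchangeability this gives, for $|\lambda|\le\kappa/2$,
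\begin{align*}
\mathrm{Ent}(e^{\lambda F_n})&\le\sum_i\E\Big[\lambda(F_n-F_n^{(i)})\big(e^{\lambda F_n}-e^{\lambda F_n^{(i)}}\big)\ind_{\{F_n>F_n^{(i)}\}}\Big]\\
&\le\lambda^2\,\E\Big[e^{\lambda F_n}\sum_id_i^2e^{|\lambda|d_i}\Big]\le C\lambda^2n\,\E[e^{\lambda F_n}],
\end{align*}
where the last step is Lemma~\ref{lem:inf}. With $\Lambda(\lambda)=\log\E[e^{\lambda(F_n-a_n)}]$, this says that $(\Lambda(\lambda)/\lambda)'\le Cn$. Since $\Lambda(\lambda)/\lambda\to0$ as $\lambda\to0$, the claim follows for $|\lambda|\le\kappa/2$. For larger $|\lambda|$ it follows from $|F_n-a_n|\le Cn$.
\end{proof}

Lemma~\ref{lem:conc} gives the upper bounds in parts~(ii) and~(iii) of Theorem~\ref{thm:main}. It also gives the following maximal inequality. If each of $W_1,\dots,W_N$ is a word of fixed length at most $n$ with independent $\mu$-distributed letters, then, whatever the dependence between the words,
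\begin{equation}\label{eq:max}
\E\Big[\max_{l\le N}\big|F(W_l)-\E[F(W_l)]\big|\Big]\le C\sqrt{n\log(2N)}.
\end{equation}

\section{Bounding the mean}\label{sec:mean}

Define the deficit of a word, and its expectation, by
\[
R(w)=f|w|-F(w)+K,\qquad b_n=fn-a_n+K.
\]
Then $b_0=K$, $b_n\ge0$ and $b_n/n\to0$. By Lemma~\ref{lem:ins},
\begin{equation}\label{eq:R}
R(xy)\le R(x)+R(y),\qquad R(xyz)\le R(xz)+R(y)+K\log(2+|y|).
\end{equation}
In particular $b_n$ is subadditive. For real $t\ge1$ put
\[
\alpha(t)=\min_{1\le j\le t}\frac{b_j}j.
\]
This function is non-negative and non-increasing, and it tends to zero. We write $X_I$ for the word formed by the letters in an integer interval $I$.

\begin{lemma}[Splitting on a grid]\label{lem:grid}
For all integers $h\ge1$ and $n\ge24h$,
\[
n\,\alpha(3n/4)\le b_n+8\sum_{k\ge0:\,2^k\le h}b_{2^k}+C\sqrt{n\log(n/h)}.
\]
\end{lemma}

\begin{proof}
We first control the deficits of all short subwords. Let
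\[
D=2\sum_{2^k\le h}\max_IR(X_I)_+,
\]
where the maximum is over the dyadic intervals $I=(l2^k,(l+1)2^k]$ contained in $(0,n]$. Any non-empty interval $J\subseteq(0,n]$ is the disjoint union of its maximal dyadic subintervals, and there are at most two of each length. So~\eqref{eq:R} gives $R(X_J)\le D$ whenever $|J|\le h$. By~\eqref{eq:max},
\begin{equation}\label{eq:D}
\E[D]\le2\sum_{2^k\le h}\Big(b_{2^k}+C\sqrt{2^k\log(2n/2^k)}\Big)\le2\sum_{2^k\le h}b_{2^k}+C\sqrt n.
\end{equation}

Let the grid consist of $n$ and the multiples of $h$ in $[0,n]$. Let $\Delta$ be the maximum of $|R(W)-b_{|W|}|$ over all words of the form $W=X_{(u,v]}$ or $W=X_{(0,u]}X_{(v,n]}$, where $u<v$ are grid points. Each of these words has independent letters, so~\eqref{eq:max} gives
\begin{equation}\label{eq:Delta}
\E[\Delta]\le C\sqrt{n\log(n/h)}.
\end{equation}

Now split $X_{(0,n]}=xyz$ as in Lemma~\ref{lem:split}, with $y=X_{(s,t]}$, so that
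\[
R(y)+R(xz)\le R(X_{(0,n]})+C\log n.
\]
Let $s^-\le s\le s^+$ and $t^-\le t\le t^+$ be the nearest grid points on either side. Since $t-s\ge8h$, we have $s^+<t^-$. We enlarge both parts of the splitting, by setting
\[
W=X_{(s^-,t^+]},\qquad W'=X_{(0,s^+]}X_{(t^-,n]}.
\]
Their lengths lie in $[n/3,3n/4]$ and add up to at least $n$. Moreover, $W$ is obtained from $y$, and $W'$ from $xz$, by inserting at most two words $X_J$ with $|J|\le h$. By~\eqref{eq:R},
\[
R(W)+R(W')\le R(y)+R(xz)+4D+C\log n.
\]
Altogether, for every realization of the letters,
\[
n\,\alpha(3n/4)\le b_{|W|}+b_{|W'|}\le R(X_{(0,n]})+4D+2\Delta+C\log n.
\]
It remains to take expectations and use~\eqref{eq:D} and~\eqref{eq:Delta}.
\end{proof}

The next lemma turns such an inequality into a bound at every length.

\begin{lemma}[Iteration]\label{lem:iter}
Let $p\in(1/2,3/4]$ and $A>0$. Suppose that $n\,\alpha(3n/4)\le b_n+An^p$ for all $n\ge2$. Then, for all $n\ge1$,
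\[
b_n\le15An^p+\max_{0\le j<n/2}b_j.
\]
\end{lemma}

\begin{proof}
Let $t\ge1$. Every integer $n\in(t,4t/3]$ satisfies
\[
b_n/n\ge\alpha(3n/4)-An^{p-1}\ge\alpha(t)-At^{p-1}.
\]
Hence $\alpha(4t/3)\ge\alpha(t)-At^{p-1}$. Since $\alpha$ tends to zero, iteration gives
\[
\alpha(t)\le At^{p-1}\sum_{k\ge0}(3/4)^{k/4}\le15At^{p-1}.
\]
Given $n$, choose $j\le n$ with $b_j/j=\alpha(n)$, and write $n=qj+r$ with $0\le r<j$. Then $r<n/2$, and subadditivity gives $b_n\le qb_j+b_r\le n\alpha(n)+b_r$.
\end{proof}

\section{Fluctuations of the folding energy}\label{sec:proofs}

We now combine the estimates above to prove the two theorems.

\subsection{Proof of Theorem~\ref{thm:main}, part~(i)}

The upper bound is~\eqref{eq:fekete}, so we have to show that $b_n\le C\sqrt n$. For $p\in(1/2,3/4]$ let $A_p=\sup_{n\ge1}b_n/n^p$.

Lemma~\ref{lem:grid} with $h=1$ shows that the hypothesis of Lemma~\ref{lem:iter} holds for some finite $A$ depending on $p$. Iterating the conclusion of that lemma, we find that $A_p<\infty$.

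Next fix $\delta=10^{-7}$. For $n\ge1/\delta$ we apply Lemma~\ref{lem:grid} with $h=\lfloor\delta n\rfloor$. Then $n/h\le2/\delta$, and
\[
8\sum_{2^k\le h}b_{2^k}\le\frac{8A_p(\delta n)^p}{1-2^{-1/2}}\le28\sqrt\delta\,A_pn^p.
\]
For $2\le n<1/\delta$ we simply use $\alpha\le b_1$. So the hypothesis of Lemma~\ref{lem:iter} holds with $A=28\sqrt\delta A_p+C$, where $C$ does not depend on $p$. The lemma yields
\[
A_p\le\big(420\sqrt\delta+2^{-1/2}\big)A_p+C\le0.9\,A_p+C.
\]
Since $A_p$ is finite, it is bounded uniformly in $p$. Letting $p\downarrow1/2$ for fixed $n$ completes the proof.

\subsection{Proof of Theorem~\ref{thm:main}, parts~(ii) and~(iii)}

Only the lower bounds remain. By~\eqref{eq:ND} there is a word $u$, of some length $r$, such that
\[
\eta:=F(u)-fr-K\log(2+r)>0.
\]
Condition~\eqref{eq:ND} also forces $|\cA|\ge2$, so $\rho:=\P(X_1\cdots X_r=u)$ lies in $(0,1)$.

Write $n=Nr+r'$ with $0\le r'<r$. Let $W_m$ be a random word of length $mr+r'$, divided into $m$ blocks of length $r$ and a remainder. Let $B_m$ be the number of blocks equal to $u$, and put $V_m=F(W_m)-f|W_m|$. Thus $V_N$ has the law of $F_n-fn$.

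Given $B_m=j$, the copies of $u$ occupy a uniform $j$-subset of the blocks, and the other blocks are independent and conditioned to differ from $u$. Insert a new copy of $u$ at a uniformly chosen one of the $m+1$ places before, between or after the blocks. The result has the law of $W_{m+1}$ given $B_{m+1}=j+1$. By Lemma~\ref{lem:ins}, the insertion raises $F-f|\cdot|$ by at least $\eta$. Repeating it $k$ times, we get for $0\le j\le m$ the stochastic domination
\begin{equation}\label{eq:dom}
\mathrm{Law}\big(V_{m+k}\,\big|\,B_{m+k}=j+k\big)\ \succeq\ \mathrm{Law}\big(V_m+k\eta\,\big|\,B_m=j\big).
\end{equation}

Let $N$ be large and $0\le k\le\rho N/2$. Fix a sign and set $m=N\mp k$. By part~(i), Lemma~\ref{lem:conc} and Chebyshev's inequality, there is a constant $C_1$ such that
\begin{equation}\label{eq:good}
\P\big(|V_m|\le C_1\sqrt n,\ |B_m-\rho m|\le2\sqrt N\big)\ge\tfrac12.
\end{equation}
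Stirling's formula gives the standard binomial estimates
\[
\P(B_m=j)\le\frac C{\sqrt N},\qquad\P(B_N=l)\ge\frac c{\sqrt N}\exp\Big(-\frac{(l-\rho N)^2}{\rho(1-\rho)N}\Big)\quad(0\le l\le N).
\]
If $0\le j\le m$ and $|j-\rho m|\le2\sqrt N$, then $l=j\pm k$ satisfies $0\le l\le N$ and $|l-\rho N|\le k+2\sqrt N$. For such $j$ we therefore have
\[
\P(B_N=j\pm k)\ge c\,e^{-Ck^2/N}\,\P(B_m=j).
\]
Moreover, by~\eqref{eq:dom}, applied from $m$ to $N$ for the upper sign and from $N$ to $m$ for the lower sign,
\[
\P\big(\pm V_N\ge k\eta-C_1\sqrt n\,\big|\,B_N=j\pm k\big)\ge\P\big(|V_m|\le C_1\sqrt n\,\big|\,B_m=j\big).
\]
Multiplying the last two inequalities, summing over $j$ and using~\eqref{eq:good}, we obtain
\[
\P\big(\pm(F_n-fn)\ge k\eta-C_1\sqrt n\big)\ge c\,e^{-Ck^2/N}.
\]

By part~(i), $|a_n-fn|\le C_2\sqrt n$. Take $k=\lceil(x+C_1+C_2)\sqrt n/\eta\rceil$. Then $k\le\rho N/2$ for $x\le c\sqrt n$ and large $n$, and $k^2/N\le C(1+x^2)$. This proves~(iii). The case $x=1$ gives $\Var(F_n)\ge cn$, which completes~(ii).

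\subsection{Proof of Theorem~\ref{thm:main}, part~(iv)}

We compare the variance with the sum of the influences, as is done for last-passage times in~\cite{ADS}. Let $v_k$ be the total variance of the terms in the Hoeffding decomposition of $F_n$ that involve exactly $k$ letters. Then
\[
\Cov(F_n,F_n(t))=\sum_{k\ge1}v_k(1-t)^k,\qquad\sum_{k\ge1}kv_k=\frac12\sum_{i=1}^n\E\big[(F_n-F_n^{(i)})^2\big].
\]
The upper bound is immediate. By~\eqref{eq:dsum},~\eqref{eq:onesite} and part~(ii), the probability distribution $(v_k/\Var(F_n))_{k\ge1}$ has mean at most $C$. The lower bound now follows from Jensen's inequality.

\subsection{Proof of Theorem~\ref{thm:env}}

The construction is a variant of Kingman's decomposition of a subadditive process~\cite{K}. We average over the letters on both sides of a word, and this makes the resulting majorant a martingale. For a word $u$ of length $m$, define
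\[
\Phi_{s,t}(u)=\E\big[F_{s+m+t}\,\big|\,X_{(s,s+m]}=u\big]-a_{s+m+t},\qquad G_N(u)=\frac1{N^2}\sum_{s,t=1}^N\Phi_{s,t}(u).
\]
Both vanish on the empty word. By~\eqref{eq:dsum}, $|\Phi_{s,t}(u)|\le Cm\log(2+s+m+t)$. Hence shifting the range of $s$ or $t$ by one changes $G_N(u)$ by $o(1)$ as $N\to\infty$.

Let $U=X_1\cdots X_m$ and $U^-=X_1\cdots X_{m-1}$. The difference $\Phi_{s,t}(U)-\Phi_{s,t+1}(U^-)$ is distributed as the conditional expectation of $F_n-\E[F_n\,|\,X_l,\,l\ne i]$ given $X_{(s,s+m]}$, where $n=s+m+t$ and $i=s+m$. By~\eqref{eq:onesite}, its second moment is at most $\E[d_i(X_1\cdots X_n)^2]$. We sum this bound first over the pairs with a given value of $s+t$, using~\eqref{eq:dsum}, and obtain
\begin{equation}\label{eq:incr}
\limsup_{N\to\infty}\E\big[(G_N(U)-G_N(U^-))^2\big]\le C,
\end{equation}
with $C$ independent of $m$. Since $\mu$ has full support, each sequence $(G_N(u))_N$ is bounded. Along a subsequence, $G_N(u)$ thus converges to a limit $G(u)$ for every word $u$.

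For a random letter $X$ we have $\E[\Phi_{s,t}(uX)]=\Phi_{s,t+1}(u)$ and $\E[\Phi_{s,t}(Xu)]=\Phi_{s+1,t}(u)$. Therefore
\begin{equation}\label{eq:cons}
\E[G(uX)]=\E[G(Xu)]=G(u).
\end{equation}
Further, Lemma~\ref{lem:ins} gives
\[
\Phi_{s,t}(u)\ge F(u)-K\log(2+m)-(a_{s+t+m}-a_{s+t}).
\]
The sum of the last bracket over $t$ is $\sum_{i=1}^m(a_{s+N+i}-a_{s+i})=fmN+o(N)$, uniformly in $s\le N$. Hence, for every word $u$,
\begin{equation}\label{eq:major}
F(u)\le f|u|+G(u)+K\log(2+|u|).
\end{equation}

Put $Y_m=G(X_{(-m,0]})-G(X_{(-m,-1]})$ for $m\ge1$. By~\eqref{eq:cons} and~\eqref{eq:incr}, this is an $L^2$-bounded martingale for the filtration generated by the words $X_{(-m,0]}$. Let $\xi_0$ be its limit, and let $\xi_j$ be the same function of the letters shifted by $j$. By~\eqref{eq:cons}, each $Y_m$ has conditional mean zero given $(X_i)_{i<0}$, and hence so does $\xi_0$. Thus $(\xi_j)$ is a stationary ergodic sequence of martingale differences. Write $M_n=\xi_1+\dots+\xi_n$. By orthogonality of martingale differences,
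\[
\E\big[(G(X_1\cdots X_n)-M_n)^2\big]=\sum_{m=1}^n\E\big[(Y_m-\xi_0)^2\big]=o(n).
\]
Together with~\eqref{eq:major}, this proves~\eqref{eq:env}. If $\sigma=0$, then all $Y_m$ vanish. In that case $G\equiv0$, and~\eqref{eq:major} gives $f^*\le f$, so that~\eqref{eq:ND} fails.

It remains to prove the equivalences. Clearly (b) implies (a), and the converse follows from
\[
fn-a_n=\sum_{k\ge0}2^{-k-1}\big(a_{2^{k+1}n}-2a_{2^kn}\big).
\]
By~\eqref{eq:env},
\[
\E|F_n-fn-M_n|=fn-a_n+o(\sqrt n).
\]
The Billingsley--Ibragimov theorem~\cite{B} states that $M_n/\sqrt n$ converges in distribution to $N(0,\sigma^2)$ for any stationary ergodic martingale differences with finite variance $\sigma^2$. So (b) implies (c). Finally, by Lemma~\ref{lem:conc} and Theorem~\ref{thm:main}(i), the variables $(F_n-fn)^2/n$ are uniformly integrable. Hence (c) implies both (b) and $\Var(F_n)/n\to\sigma^2$.

\appendix

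\section{Appendix: Models satisfying \eqref{eq:ND}}

\begin{proposition}\label{prop:ND}
Condition~\eqref{eq:ND} holds, for every $\mu$ of full support, in each of the following cases.
\begin{itemize}
\item[(a)] The function $\varphi$ depends only on the two paired letters, $\psi\ge0$ on stacks and $\psi\le0$ on all other loops. Moreover $\theta\ge1$, $\cP\ne\cA^2$, some structure has positive score, and $\beta$ is infinite or sufficiently large.
\item[(b)] The function $\varphi$ depends only on the two paired letters, $\psi=\gamma=0$ and $\beta<\infty$. Moreover $q(a,b)=e^{\beta\varphi(a,b)}\ind_{\{(a,b)\in\cP\}}$ is symmetric and not constant.
\item[(c)] The set $\cP$ is symmetric, $\emptyset\ne\cP\ne\cA^2$, and $\beta$ is sufficiently small.
\end{itemize}
\end{proposition}

\begin{proof}
(a) First let $\beta=\infty$. For $e,e'\in\cP$, let $\psi(e,e')$ be the score of a stack with closing pair $e$ and branch $e'$. Let $m$ be the maximum of
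\[
\frac1h\sum_{l=1}^h\big(\varphi(e_l)+\psi(e_l,e_{l+1})\big)
\]
over all cycles $e_1,\dots,e_h,e_{h+1}=e_1$ in $\cP$; it is attained on a cycle without repetitions. Every structure decomposes into helices, that is, maximal runs of stacked pairs. Closing each helix into a cycle adds a non-negative term, so $H(w,S)\le m|S|$. In particular $m>0$. One long helix that repeats an optimal cycle shows that $f^*\ge m/2$.

Encode a structure as a string of brackets and dots. Since $\theta\ge1$, an opening bracket is never immediately followed by a closing one. A string with at most $\varepsilon n$ dots thus consists of at most $3\varepsilon n+2$ runs of equal symbols. The number of such strings is at most $e^{\delta(\varepsilon)n+o(n)}$, where $\delta(\varepsilon)\to0$ as $\varepsilon\to0$. Each of them is a structure on $X_1\cdots X_n$ with probability at most $\mu^{\otimes2}(\cP)^{(1-\varepsilon)n/2}$, and $\mu^{\otimes2}(\cP)<1$. For small $\varepsilon>0$ it follows that, with probability tending to one, every structure leaves more than $\varepsilon n$ letters unpaired. Hence $f\le(1-\varepsilon)m/2<f^*$.

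At finite $\beta$ the free energy differs from the maximal score by at most $\beta^{-1}n\log3$, so the strict inequality persists for large $\beta$.

(b) Let $z_n=\E[e^{\beta F_n}]$, and consider the probability measure
\[
Q_n(w,S)=\frac1{z_n}\,\mu^{\otimes n}(w)\prod_{(i,j)\in S}q(w_i,w_j).
\]
Suppose that $f=f^*$. By~\eqref{eq:fekete} and Jensen's inequality, the law of $w$ under $Q_n$ then has density at most $e^{\beta(fn+K-a_n)}=e^{o(n)}$ with respect to $\mu^{\otimes n}$. Under $\mu^{\otimes n}$, fixed deviations of empirical frequencies are exponentially unlikely. With $d=\theta+1$, we conclude that
\begin{equation}\label{eq:freq}
\frac1n\sum_{i=1}^{n-d}Q_n(w_i=a,\ w_{i+d}=b)\to\mu(a)\mu(b)\qquad\text{for all }a,b\in\cA.
\end{equation}

Let $\bar q=\sum_{a,b}\mu(a)\mu(b)q(a,b)>0$. Under $Q_n$, a set of pairs $S$ that obeys the non-crossing and length constraints has probability $\bar q^{|S|}/z_n$. Given $S$, the unpaired letters have law $\mu$, the letter pairs have law $\nu(a,b)=\mu(a)\mu(b)q(a,b)/\bar q$, and all of these are independent. Inserting a shortest hairpin shows that
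\[
Q_n\big((i,i+d)\in S\big)\ge\bar q\,z_{n-d-1}/z_n\qquad(1\le i\le n-d).
\]
Since $1\le z_n\le C^n$, the right-hand side stays bounded away from zero along a subsequence, to which we now restrict.

By symmetry, the two marginals of $\nu$ coincide. The law of a letter at a uniformly chosen position is a mixture of $\mu$ and this marginal, in which the latter has weight at least $c$. By~\eqref{eq:freq}, the marginal equals $\mu$. Consequently, given $S$, the pair $(w_i,w_{i+d})$ has law $\nu$ if $(i,i+d)\in S$, and law $\mu^{\otimes2}$ otherwise. Using~\eqref{eq:freq} once more, we get $\nu=\mu^{\otimes2}$. So $q$ is constant, which is a contradiction.

(c) By part~(b) with all scores zero, condition~\eqref{eq:ND} holds for the logarithm of the number of structures. This logarithm differs from $\beta F(w)$ by at most $C\beta|w|$, with $C$ independent of $\beta$. The strict inequality therefore persists for small $\beta$.
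\end{proof}

\end{document}
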